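# The classification of positive universal independences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muraki proved that there are exactly five positive universal independences for algebras with one face and one state. We prove the corresponding classification for any number of faces and states, with no symmetry assumption. Every positive universal product is determined by mixed moments of order four. We determine which values of these moments occur, and realize each product on a Hilbert space of trees. In particular, the four exceptional two-faced products of Gerhold and Varšo are positive and complete the two-faced list. With one face and several states, every component of a positive product is a tensor product or a component of Hasebe's three-state product.

## 1. Introduction

### 1.1 The problem

Fix finite nonempty sets $F$ of *faces* and $D$ of *labels*, with $0\notin D$. Algebras are complex and need not be unital. An *$F$-faced algebra* is a free product $A=\bigsqcup_{f\in F}A^f$. Morphisms preserve faces, and $(A_1\sqcup A_2)^f=A_1^f\sqcup A_2^f$.

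A *universal product* [MS] assigns to tuples $\varphi_i=(\varphi_i^p)_{p\in D}$ of linear functionals on $F$-faced algebras $A_i$ a tuple $\varphi_1\odot\varphi_2$ on $A_1\sqcup A_2$. The axioms are:

- $(\varphi_1\circ h_1)\odot(\varphi_2\circ h_2)=(\varphi_1\odot\varphi_2)\circ(h_1\sqcup h_2)$ for all morphisms $h_1,h_2$;
- $(\varphi_1\odot\varphi_2)\odot\varphi_3=\varphi_1\odot(\varphi_2\odot\varphi_3)$;
- $\varphi_1\odot\varphi_2$ restricts to $\varphi_i$ on $A_i$.

A functional on a $*$-algebra is a *state* if its unital extension to the unitization is positive. The product is *positive* if, on algebras whose faces are $*$-subalgebras, it takes tuples of states to tuples of states.

These products are the tensor structures behind noncommutative stochastic independence, and each has its own Lévy processes [GLS]. Bi-freeness [V] is an example with two faces, and conditional freeness [BLS] is one with two states. Manzel and Schürmann [MS] state the classification of universal products as an open problem. Gerhold, Lachs and Schürmann describe both the multi-faced and the multi-state case as "out of reach" [GLS, §5.5]. We solve the problem for positive products. Non-positive products are not treated.

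### 1.2 Previous results

For $|F|=|D|=1$, the positive products are the tensor, free, Boolean, monotone and antimonotone products. This is due to Speicher [S] and Ben Ghorbal–Schürmann [BGS] in the symmetric case, and to Muraki [M1, M2] in general.

For several faces and one state there are two partial results.

- Gerhold, Hasebe and Ulrich [GHU] classified the products obtained by lifting operators to the tensor product or the free product of Hilbert spaces. They found continuous families.
- Gerhold and Varšo [GV], building on Varšo's thesis, gave a list of candidates containing every positive *symmetric two-faced* product. Four of these, called *exceptional*, are not realized in [GHU]. Their positivity was left open; see also [G].

For several states, Hasebe [H] constructed a three-state product, called $\alpha$-free or indented, which unifies conditional freeness and conditional monotone independence. I know of no earlier classification for $|D|>1$.

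### 1.3 The theorem

Inner products are linear in the second variable, and $\mathbb T$ is the unit circle.

Let $H_q$ ($q\in D$) be finite-dimensional Hilbert spaces with unit vectors $\Omega_q$, and let $M=\bigoplus_q\operatorname{End}(H_q)$. The associated *test algebra* has every face equal to a copy of $M$. It carries the states
$$\omega^q(T_1^{f_1}\cdots T_n^{f_n})=\langle\Omega_q,T_1\cdots T_n\Omega_q\rangle .$$
In a free product of test algebras, $T^{i,f}$ denotes the copy of $T$ in face $f$ of the $i$-th factor.

Take $H_q$ with orthonormal basis $\Omega_q,\xi_q$, and put $b_q=|\xi_q\rangle\langle\Omega_q|$. For a positive product, define vectors in the GNS space of $(\omega\odot\omega)^p$, with cyclic vector $\Omega$, by
$$u_f^{p,q}=b_q^{1,f}\,b_p^{2,f}\,\Omega,\qquad v_f^{p,q}=b_q^{2,f}\,b_p^{1,f}\,\Omega .$$
Their inner products are mixed moments of order four.

We will show that, for fixed $p$ and $f$, at most one $u_f^{p,q}$ is nonzero, and that it is then a unit vector. Call it $u_f^p$ and give it the *label* $q$. If there is none, put $u_f^p=0$. Define $v_f^p$ in the same way.

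**Definition.** A *configuration* is a family $(u_f,v_f)_{f\in F}$ of vectors, each either zero or a unit vector with a label in $D$. Configurations with the same Gram matrix and labels are identified. A face is *Boolean* if $u_f=v_f=0$.

A configuration is *admissible at $p$* if its non-Boolean faces split into *clusters* that span mutually orthogonal subspaces and satisfy the following two conditions.

**Shape.** Each cluster has one of three forms, where $e,e'$ are orthonormal.

- **(T)** Here $u_f=\gamma_fe$ and $v_f=\delta_fe$. For each $f$, either $\gamma_f=\delta_f\in\mathbb T$, or one of $\gamma_f,\delta_f$ is $0$ and the other lies in $\mathbb T$. All labels are $p$.
- **(Fr)** Each face is either *left*, with $(u_f,v_f)=(\gamma_fe,\delta_fe')$, or *right*, with $(u_f,v_f)=(\gamma_fe',\delta_fe)$. Here $\gamma_f,\delta_f\in\mathbb T$. All labels are $p$.
- **(C)** All faces are left, with $\gamma_f,\delta_f\in\mathbb T$. The $u_f$ have a common label $L$ and the $v_f$ a common label $R$, where $L,R\in D\cup\{0\}$ are not both in $\{0,p\}$. The value $L=0$ means that all $u_f$ are replaced by zero, and likewise for $R=0$.

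**Balance.** If there are at least two clusters, then:

- $\gamma_f=\delta_f$ in each (T) cluster;
- $\delta_f/\gamma_f$ is constant on each side (left or right) of each other cluster;
- $L=R$ in each (C) cluster.

A family of configurations, one admissible at each $p\in D$, is *coherent* if the following holds. Whenever $S$ is a (C) cluster at $p$ and $q\in\{L,R\}\setminus\{0\}$, the configurations at $p$ and at $q$ have the same restriction to $S$.

**Theorem.** *For all $F$ and $D$, the map $\odot\mapsto(u_f^p,v_f^p)_{f,p}$ is a bijection from the positive universal products onto the coherent families of admissible configurations.*

For one state there are no (C) clusters, and coherence is automatic. For one face and one state there are exactly five admissible configurations, which recovers Muraki's theorem. That theorem is not used in the proof. Section 6 gives further consequences.

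The coefficient calculus of Section 2 and the device of cutting a block follow [S, M2, GV]. The phase deformation in Section 5 is from [GHU]. The use of several representations on one pointed space comes from conditional freeness [BLS, H], and the use of the zero functional for monotone products comes from [F]. The main new ingredients are the commutator rule (3.2), a uniqueness argument that needs no symmetry, and the tree space.

## 2. Universal coefficients

In Sections 2–4, $\odot$ is a positive universal product.

Consider a word $a_1\cdots a_n$ with $a_j\in A_{i_j}^{f_j}$. We call $i_j$ the *index* of position $j$, and write $\ker i$ for the partition of $[n]$ by index. For $B\subset[n]$, let $a_B$ be the product of the $a_j$, $j\in B$, in increasing order. A *labelled partition* has a label $\ell(B)\in D$ on each block.

The Boolean cumulants of a functional $\varphi$ are
$$\beta(a_1,\dots,a_r)=\sum_\sigma(-1)^{|\sigma|-1}\prod_{B\in\sigma}\varphi(a_B),$$
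where $\sigma$ runs over the interval partitions of $[r]$.

The *vacuum functional* of a representation $\rho$ on $\mathbb C\Omega\oplus V^\circ$ sends $a$ to the $\Omega$-coefficient of $\rho(a)\Omega$. Let $Q$ be the projection onto $V^\circ$. The Boolean cumulants of the vacuum functional are the $\Omega$-coefficients of
$$\rho(a_1)Q\rho(a_2)Q\cdots Q\rho(a_r)\Omega.\tag{2.1}$$

The only external input to the proof is the following result.

**Structure theorem** ([MS, Theorem 4.2], with the consequence of positivity proved in that paper). *There are constants $c^p(i,f;\pi)$, independent of the algebras, functionals and elements, such that*
$$(\varphi_1\odot\cdots\odot\varphi_k)^p(a_1\cdots a_n)=\sum_{\pi\le\ker i}c^p(i,f;\pi)\prod_{B\in\pi}\varphi_{i(B)}^{\ell(B)}(a_B),\tag{2.2}$$
*where $\pi$ runs over labelled partitions.*

For a general universal product, the factors within a block may occur in any order. For completeness, here is why positivity leaves only the increasing order.

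Rewrite the general formula in Boolean cumulants, and fix a partition into ordered labelled blocks, with coefficient $c$. For a block $(j_1,\dots,j_r)$ with label $q$, take $T_{j_s}=|\eta_{s-1}\rangle\langle\eta_s|$ in a test algebra. Here $\eta_0=\eta_r=\Omega_q$, and the other $\eta$'s lie in $H_q\ominus\mathbb C\Omega_q$ and are orthonormal over all blocks. By (2.1), the mixed moment equals $c$.

If $j_s>j_{s+1}$, let $\eta_s$ run through $N$ orthonormal vectors and add the resulting moments. In the GNS representation, the operators at position $j_{s+1}$ form a contractive row, those at $j_s$ form a contractive column, and the others are contractions. Thus $|Nc|\le1$ for all $N$, so $c=0$.

The constants in (2.2) are unique, because the numbers $\varphi^q(a_B)$ can be prescribed freely on a free algebra. They can also be prescribed freely in test algebras. To see this, let $H_q$ be the free unital algebra on $n$ generators modulo words of length greater than $n$, and let $T_j$ be left multiplication by the $j$-th generator. Choose an inner product making $\Omega_q=1$ a unit vector orthogonal to the kernel of the prescribed unital functional.

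By the axioms, $c^p(i,f;\pi)$ depends on $i$ only through its order type. For constant $i$ it equals $1$ on the single block labelled $p$, and $0$ otherwise.

**Lemma 1.**

1. *Suppose $(i_j,f_j)=(i_{j+1},f_{j+1})$. Then $c^p$ vanishes unless $j,j+1$ lie in one block. In that case it is unchanged by fusing these two positions.*
2. *The coefficient $c^p$ does not depend on $f_1$ or $f_n$. It vanishes unless the blocks containing $1$ and $n$ have label $p$.*
3. *If $n=2$ and $i_1\ne i_2$, then $c^p=1$ on the two singletons labelled $p$.*
4. *If $i=g\circ i'$ with $g$ weakly increasing, then*
$$c^p(i',f;\pi)=\sum_{\pi\le\sigma\le\ker i}c^p(i,f;\sigma)\prod_{B\in\sigma}c^{\ell(B)}(i'|_B,f|_B;\pi|_B),$$
*where $\sigma$ runs over labelled partitions.*

*Proof.* For (1), treat $a_ja_{j+1}$ as one element. For (4), group the factors of the product according to $g$ and apply (2.2) twice.

For (2), use test algebras, and let $\Phi^p$ be the product state. If $T,T'\in M$ agree on $H_p$, then $x=T^{i,f}-T'^{\,i,g}$ satisfies $\Phi^p(x^*x)=\Phi^p(xx^*)=0$. By Cauchy–Schwarz, $\Phi^p(yx)=\Phi^p(xy)=0$ for all $y$. Comparing coefficients with $T'=T$ gives the first assertion. Taking $T'$ to be zero on the other $H_q$ gives the second.

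The same argument applies to $x=1-(1_M)^{i,f}$ in the unitization. It gives $\Phi^p(a\,(1_M)^{i,f})=\Phi^p(a)$, which together with (2) proves (3). ∎

## 3. Moments of order four determine the product

Fix a word of faces. Let $X,Y$ be disjoint nonempty labelled sets of positions. Write $c^p(X,Y)$ for the coefficient of the partition $\{X,Y\}$ in the subword on $X\cup Y$, where $X$ has index $1$ and $Y$ has index $2$. Define a formal product
$$XY=\sum_{p\in D}c^p(X,Y)\,(X\cup Y)^p,$$
where the superscript is the label. Extend it bilinearly and put $[X,Y]=XY-YX$.

Now let $X,Y,Z$ be labelled sets partitioning $[n]$. Two of them *touch* if one contains some $j$ and the other contains $j+1$, where $f_j=f_{j+1}$, or $j=1$, or $j+1=n$.

**Lemma 2.** *If $Y$ touches both $X$ and $Z$, then*
$$(XY)Z=X(YZ).\tag{3.1}$$
*If $X$ touches $Y$, then*
$$[XY,Z]=X[Y,Z]+[X,Z]Y.\tag{3.2}$$

*Proof.* Put $P(X,Y,Z)=\sum_pc^p(X,Y,Z)\,[n]^p$, where the three blocks have indices $1,2,3$ in the order listed. By Lemma 1(4),
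$$P(X,Y,Z)=(XY)Z+r(X,Y\mid Z)=X(YZ)+r(X\mid Y,Z).$$
Here $r$ collects the coefficients of the same three-block partition when the blocks before the bar have index $1$ and those after it have index $2$.

Each $r$ is symmetric in the two blocks that share an index. By Lemma 1(1,2), it vanishes if those blocks touch. This proves (3.1).

Symmetry of $r$ gives
$$P(X,Y,Z)-P(X,Z,Y)=X[Y,Z],\qquad P(X,Z,Y)-P(Z,X,Y)=[X,Z]Y.$$
If $X$ touches $Y$, then $P(X,Y,Z)=(XY)Z$ and $P(Z,X,Y)=Z(XY)$. Adding the two equations gives (3.2). ∎

Next we compute all coefficients $c^p(X,Y)$. By Lemma 1(1,2), an initial or final run of positions in one block can be shortened to a single position. We may therefore assume $i_1\ne i_2$ and $i_{n-1}\ne i_n$.

**Lemma 3 (chain formula).** *In this situation, let $X$ have label $q$ and $Y$ have label $r$. Put*
$$w_j=\mathbf 1_{r=p}\,u_{f_j}^{p,q}\quad(j\in X),\qquad w_j=\mathbf 1_{q=p}\,v_{f_j}^{p,r}\quad(j\in Y).$$
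*Then $c^p(X,Y)$ equals $\mathbf 1_{q=r=p}$ for $n=2$, equals $\|w_2\|^2$ for $n=3$, and for $n\ge4$ equals*
$$\prod_{j=2}^{n-2}\langle w_j,w_{j+1}\rangle .$$
*Moreover, for all faces $f,g$ and labels $q,r$,*
$$u_f^{p,q}\perp u_g^{p,r}\ \text{ and }\ v_f^{p,q}\perp v_g^{p,r}\ \text{ if }q\ne r,\qquad u_f^{p,q}\perp v_g^{p,r}\ \text{ unless }q=r=p.\tag{3.3}$$

*Proof.* The case $n=2$ is Lemma 1(2,3).

We have $\omega^s(b_q)=\omega^s(b_q^*)=0$ and $\omega^s(b_q^*b_r)=\mathbf 1_{s=q=r}$. Thus only two-block partitions contribute when (2.2) is applied to an inner product of the $u$'s and $v$'s. This gives (3.3) and, with Lemma 1(2), the case $n=4$. The case $n=3$ follows by doubling the middle position.

Let $n\ge5$. Let $W$ be the block containing position $3$, and let $U$ be the other block. Double position $3$ into $3',3''$. Cut $W$ into the part $W'$ ending at $3'$ and the part $W''$ starting at $3''$, both with the label of $W$.

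By the case $n=2$, we have $W'W''=W''W'=W$. Also $W'$ touches $W''$, and it touches $U$ at positions $1,2$. Hence (3.1) gives
$$UW=(UW')W'',\qquad WU=W''(W'U).$$
The set $U\cup W'$ contains position $1$, so only its label $p$ contributes to the coefficient at $p$. That coefficient is therefore a product of two factors.

The first factor comes from the blocks $U,W'$. Its word shortens to length four, so it equals $\langle w_2,w_3\rangle$. If this is zero, both sides of the claimed formula vanish.

Otherwise $U$ has label $p$, since it contains the last position of that word. The second factor comes from the blocks $(U\cup W')^p$ and $W''$. Its word shortens to length $n-1$ and has the original labels. By induction it equals $\prod_{j=3}^{n-2}\langle w_j,w_{j+1}\rangle$. ∎

**Proposition 4.** *Two positive products coincide if, for each $p$, their vectors $u_f^{p,q},v_f^{p,q}$ have the same Gram matrix.*

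*Proof.* Let $\Delta^p(i,f;\pi)$ be the difference of their coefficients, and suppose it is not identically zero. Choose a nonzero value with $n$ minimal, and then with $k=|\pi|$ minimal. Fix these $p,f,\pi$.

The map $i$ is not constant. If $k=2$, then $\pi=\ker i$, and the difference vanishes by Lemma 3. So $k\ge3$.

Suppose $i=g\circ i'$ is nonconstant, where $g$ is weakly increasing and $\pi\le\ker i'$. In Lemma 1(4), all inner coefficients belong to shorter words, so they agree for the two products. The outer coefficients with $|\sigma|<k$ agree as well. In the remaining terms, the inner factors force $\sigma=\pi$, including labels. Therefore
$$\Delta^p(i',f;\pi)=\Delta^p(i,f;\pi).$$

Every $i$ with $\pi\le\ker i$ is obtained in this way from a linear ordering of the $k$ blocks. Two orderings that differ by an adjacent transposition have a common coarsening, and it is nonconstant because $k\ge3$. Hence $\Delta^p(i,f;\pi)$ has the same value for all nonconstant $i$ with $\pi\le\ker i$.

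Since $k\ge3$, we can choose such an $i$ with $i_1=i_2$. By Lemma 1(1,2), the coefficient is then zero for both products, or is a coefficient of a shorter word. In either case $\Delta^p=0$, a contradiction. ∎

## 4. The conditions are necessary

The opposite product $(\varphi_1,\varphi_2)\mapsto\varphi_2\odot\varphi_1$ exchanges $u$ and $v$. Every statement below therefore has a mirror image.

We describe a three-block word by listing the block of each position, with faces as subscripts. The end faces are irrelevant. Each identity below is the coefficient of $[n]^p$ in (3.1) or (3.2), evaluated by Lemma 3.

### 4.1 Norms and angles

Apply (3.1) to $X\,Y_fZ_f\,X$, where $X,Y,Z$ have labels $p,q,r$. This gives
$$\|v_f^{p,q}\|^2\,\|v_f^{p,r}\|^2=\mathbf 1_{q=r}\,\|v_f^{p,q}\|^2.$$
So at most one $v_f^{p,q}$ is nonzero, and it has norm one. The configurations of Section 1.3 are thus defined.

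Fix $p$ and write $u_f,v_f$ for $u_f^p,v_f^p$. Write $x\parallel y$ if $x,y$ are proportional unit vectors.

Let $v_f\ne0$ have label $q$. Apply (3.1) to $X\,Y_fZ_fZ_gY_f\,X$, with labels $p,q,q$:
$$\langle v_f,v_g\rangle=\langle v_f^{q,q},v_g^{q,q}\rangle\,|\langle v_f,v_g\rangle|^2.\tag{4.1}$$
All these inner products have modulus at most one. Hence $|\langle v_f,v_g\rangle|\in\{0,1\}$.

Suppose $b=\langle v_f,u_g\rangle\ne0$, so that both vectors have label $p$. Apply (3.1) to
$$X\,Y_fZ_fX_gZ_f\,Y,\qquad\text{all labels }p.\tag{4.2}$$
The result is $b\,|b|^2=b$, so $|b|=1$. Thus **any two vectors of the configuration are orthogonal or parallel**.

Finally, put $b=\langle v_f,u_f\rangle$ and apply (3.1) to $Y\,X_fZ_fY_fX_f\,Z$, with all labels $p$. This gives $\bar b\,b=b\,|b|^2$, so
$$\langle v_f,u_f\rangle\in\{0,1\}.\tag{4.3}$$

### 4.2 The commutator constraint

Put
$$\varepsilon_r^p(f,g)=\langle v_f^{p,r},v_g^{p,r}\rangle-\langle u_f^{p,r},u_g^{p,r}\rangle,\qquad \tau(x,y,z)=\langle x,y\rangle\langle y,z\rangle\langle z,x\rangle.$$
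For vectors of the configuration, $\tau$ equals $1$ if $x\parallel y\parallel z$, and $0$ otherwise.

Let $v_h\neq0$ have label $q$. Consider $X\,Y_hZ_fZ_gY_h\,X$ with labels $p,q,r$. Then
$$XY=(X\cup Y)^p,\quad [Y,Z]=\varepsilon_r^q(f,g)(Y\cup Z)^q,\quad [X,Z]=\varepsilon_r^p(f,g)(X\cup Z)^p.$$
Equation (3.2) becomes
$$\varepsilon_r^p(f,g)=\varepsilon_r^q(f,g)\,\tau(v_h,v_f,v_g)+\varepsilon_r^p(f,g)\,\tau(v_h,u_f,u_g).\tag{4.4}$$
Together with its mirror image, this gives:

> $(*)$ If $\varepsilon_r^p(f,g)\ne0$, then every nonzero vector $w$ of the configuration satisfies $w\parallel v_f\parallel v_g$ or $w\parallel u_f\parallel u_g$.

### 4.3 Shape and balance

Let $E$ be the span of the configuration. If $E=0$, there is nothing to prove.

Suppose $\dim E=1$. By (3.3), all nonzero vectors have one label. If it is $p$, then (4.3) shows that we have a (T) cluster. Otherwise (3.3) forces all $u_f$ or all $v_f$ to vanish, and we have a (C) cluster.

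Now suppose $\dim E\ge2$. Then $(*)$ implies:

> $(**)$ If $\varepsilon_r^p(f,g)\ne0$, then $u_f\parallel u_g$ and $v_f\parallel v_g$, and $u_f,v_f$ form an orthonormal basis of $E$.

Taking $f=g$ shows that both vectors of a non-Boolean face are nonzero. For non-Boolean $f,g$, statement $(**)$ also gives
$$u_f\parallel u_g\iff v_f\parallel v_g,\tag{4.5}$$
since otherwise some $\varepsilon_r^p(f,g)$ would be nonzero.

We claim that
$$v_f\parallel u_g\ \Longrightarrow\ u_f\parallel v_g.\tag{4.6}$$
Assume $v_f\parallel u_g$, so that $v_f$ has label $p$. There are three cases.

- If $u_f\parallel v_f$, then $u_f\parallel u_g$, and the claim follows from (4.5).
- If $u_f$ has a label other than $p$, then $\varepsilon_p^p(f,f)=1$, so $u_f,v_f$ form an orthonormal basis of $E$. By (4.5), $v_g\perp v_f$. Hence $v_g\parallel u_f$.
- Otherwise $u_f\perp v_f$, and both have label $p$. Apply (3.2) to the word (4.2). Here $[Y,Z]=0$, and the coefficient of $(X\cup Z)^pY$ contains the factor $\langle v_f,u_f\rangle=0$. With $b=\langle v_f,u_g\rangle$ we obtain $b\,(|b|^2-|\langle u_f,v_g\rangle|^2)=0$, as required.

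By (4.5) and (4.6), the subspaces $\operatorname{span}(u_f,v_f)$ of non-Boolean faces are pairwise equal or orthogonal. They define the clusters.

A one-dimensional cluster has $u_f=v_f$ with label $p$, so it is a (T) cluster with $\gamma_f=\delta_f$.

In a two-dimensional cluster, take $e,e'$ to be the two vectors of one face. Every face is then left or right. If both sides occur, all labels are $p$ by (3.3). Thus the cluster has type (Fr) or (C).

If there are at least two clusters, $(**)$ forces all $\varepsilon_r^p(f,g)$ to vanish. For $f=g$ this gives $L=R$. For $f,g$ on the same side of a cluster it gives $\bar\gamma_f\gamma_g=\bar\delta_f\delta_g$. This proves balance.

### 4.4 Coherence

Let $S$ be a (C) cluster at $p$, and let $q\in\{L,R\}\setminus\{0,p\}$. By symmetry, assume $q=R$. Let $f,g\in S$.

Equation (4.1) gives $\langle v_f^{q,q},v_g^{q,q}\rangle=\langle v_f^p,v_g^p\rangle$. So the $v$'s have the same Gram matrix and labels at $p$ and at $q$.

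Equation (4.4) with $h=f$ gives $\varepsilon_r^p(f,g)=\varepsilon_r^q(f,g)$ for all $r$. So the same is true of the $u$'s.

Finally, apply (3.1) to $X\,Y_fZ_fY_fZ_f\,X$, with labels $p,q,q$. The left side vanishes because $q\ne p$. The right side is $\langle v_f^{q,q},u_f^{q,q}\rangle$. Hence $v_f^q\perp u_f^q$. Since the $v_g^q$ are parallel, every $v_g^q$ is orthogonal to every $u_f^q$, just as at $p$. This proves coherence.

## 5. Construction

Fix a coherent family. Let $(A_i,\varphi_i)_{i\in I}$ be indexed by a finite linearly ordered set, and put $\varphi_i^0=0$. We construct a tuple $\Phi$ on $\bigsqcup_iA_i$, one component at a time. Fix $p$; clusters and parameters refer to the configuration at $p$.

### 5.1 Input representations

For $S\subset F$, write $A_i^S=\bigsqcup_{f\in S}A_i^f$. Choose a vector space $V_i$ with basis $\{\Omega\}\sqcup\Lambda_i$, carrying:

- a representation $\rho_i$ of $A_i$ with vacuum functional $\varphi_i^p$;
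- for each (C) cluster $S$ and each $\ell\in\{L,R\}$, a representation $\rho_i^{S,\ell}$ of $A_i^S$ with vacuum functional $\varphi_i^\ell|_{A_i^S}$.

Such a choice exists. Every functional is the vacuum functional of the left regular representation on the unitization, with $\Omega=1$ and with the kernel of the unital extension as complement. Several such spaces can be glued along $\Omega$, each representation acting by zero on the other complements.

For $\theta\in\mathbb T$, let $U_\theta$ fix $\Omega$ and multiply each element of $\Lambda_i$ by $\theta$. Put $T_\theta=U_\theta TU_\theta^{-1}$ and $T_0=0$. Each map $T\mapsto T_\theta$ is a homomorphism.

### 5.2 Trees

Elements of $\Lambda_i$ are *letters of index $i$*. A *tree* is the empty tree $\Omega$, a single letter, or a finite rooted tree with these properties:

- its leaves are letters, and its internal nodes are marked by clusters;
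- each internal node has at least two children, and none has the same mark as that node;
- the children of a node are ordered, except at (T) nodes, where they are unordered.

Let $c$ be a cluster. If the root of $t$ is marked $c$, the *$c$-factors* of $t$ are the subtrees at its children. The tree $\Omega$ has no factors. Any other tree is its own only $c$-factor. A factor that is not a letter is called *compound*. Compound factors exist only when there are at least two clusters.

Concatenating lists of $c$-factors defines an associative operation $*_c$ with unit $\Omega$. It is commutative for (T) clusters. Trees form the free object on the letters for these operations.

A tree is *reduced* if no node has two neighbouring children that are letters of the same index. At a (T) node, all children count as neighbours. Let $K$ be the vector space with the reduced trees as basis.

For a face $f$ in the cluster $c$, put $s\cdot_ft=s*_ct$, except that $s\cdot_ft=t*_cs$ for right faces. The *$f$-exposed* factors of a tree are:

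- all its $c$-factors, if $c$ has type (T);
- its first $c$-factor, if $f$ is left;
- its last $c$-factor, if $f$ is right.

An *$(i,f)$-context* is a reduced tree with no $f$-exposed letter of index $i$. Every reduced tree is uniquely $x\cdot_ft$, with $x\in\{\Omega\}\cup\Lambda_i$ and $t$ an $(i,f)$-context. Conversely, all such products are reduced. Hence
$$K=\bigoplus_{t\ \text{an }(i,f)\text{-context}}V_i\cdot_ft.\tag{5.1}$$

### 5.3 The representation

Let $a\in A_i^f$, with $f$ non-Boolean. On the summand $V_i\cdot_ft$, define $\Pi(a)$ to act as $\rho(a)_\theta$, where $\rho$ and $\theta=\theta_f(i,t)$ are chosen as follows.

1. If $t=\Omega$, take $\rho=\rho_i$ and $\theta=1$.
2. Suppose $t\ne\Omega$ and $f$ lies in a (T) cluster. Take $\rho=\rho_i$.
   - If $\gamma_f=\delta_f$, take $\theta=\gamma_f$.
   - If $\gamma_f=0$, take $\theta=\delta_f$ when $i$ exceeds every index in $t$, and $\theta=0$ otherwise.
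   - If $\delta_f=0$, take $\theta=\gamma_f$ when $i$ is below every index in $t$, and $\theta=0$ otherwise.
3. Suppose $t\ne\Omega$ and $f$ lies in a cluster $S$ of type (Fr) or (C). Take $\theta=\delta_f$ if the exposed factor of $t$ is a letter of index less than $i$, and $\theta=\gamma_f$ otherwise. For type (Fr), take $\rho=\rho_i$. For type (C), take $\rho_i^{S,R}$ in the first case and $\rho_i^{S,L}$ in the second.

For a Boolean face, let $\Pi(a)$ act as $\rho_i(a)$ on $V_i\subset K$, and as zero on all other basis trees.

These are representations of the algebras $A_i^f$. Together they define a representation $\Pi$ of $\bigsqcup_iA_i$. Let $\Phi^p$ be its vacuum functional.

**Lemma 5.** *The value $\Phi^p(a_1\cdots a_n)$ is a polynomial in the moments of the $\varphi_i^q$. This polynomial depends only on the configuration at $p$ and on the indices and faces of the word. In particular, $\Phi^p$ does not depend on the choices in Section 5.1.*

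*Proof.* Expand $\Pi(a_1)\cdots\Pi(a_n)\Omega$ in the tree basis, performing the steps $j=n,\dots,1$. Step $j$ writes the current tree as $x\cdot_{f_j}t$, removes $x$, and inserts some $x_j\in\{\Omega\}\cup\Lambda_{i_j}$. For a Boolean face, only $t=\Omega$ is allowed.

The weight of the step is the matrix entry $\rho(a_j)_{x_j,x}$ times a scalar. The scalar is $\theta$ if only $x_j$ is a letter, $\bar\theta$ if only $x$ is a letter, and $|\theta|$ otherwise.

Fix the set of $j$ for which $x_j$ is a letter, and run the process with distinct formal letters. Contexts, phases and choices of $\rho$ depend on letters only through their indices. The formal run therefore determines all of them.

Only runs ending at $\Omega$ contribute. In such a run, link the step that inserts a letter to the step that removes it. The links partition $[n]$ into *chains*.

All steps of one chain use the same $\rho$. Indeed, suppose a face of a (C) cluster $S$ inserts a letter $x$ in a context $t\ne\Omega$. Steps alter only the factors at the root, and faces of $S$ alter only the first factor. So $x$ can be removed only by a face of $S$, in that same context $t$. Conversely, a letter that is a non-last child of an $S$-node must have been inserted in this way, because nothing is ever attached on the right with $*_S$. Thus a chain either uses one $\rho_i^{S,\ell}$ throughout, or uses $\rho_i$ throughout.

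Now sum over the actual letters. By (2.1), each chain contributes a Boolean cumulant of the vacuum functional of its representation. This proves the lemma. ∎

Lemma 5 gives universality. The restriction property holds because $\Pi|_{A_i}$ acts on $V_i\subset K$ as $\rho_i$. Associativity requires one more lemma, and this is where coherence is used.

**Lemma 6.** *Let $S$ be a (C) cluster at $p$, and let $\ell\in\{L,R\}$. Define a representation $\Pi^{S,\ell}$ of $\bigsqcup_iA_i^S$ on $K$ by the rules for $\Pi$, but with $\rho_i^{S,\ell}$ replacing $\rho_i$ in rule 1. Its vacuum functional is the restriction of $\Phi^\ell$, where $\Phi^0=0$.*

*Proof.* For a word with all faces in $S$, the trees that occur are stacks $x_m*_S\cdots*_Sx_1$ of letters, with $x_m$ on top. A step of index $i$ removes the top letter if it has index $i$. It may then put a letter of index $i$ on top.

A chain $j_1<\dots<j_r$ of index $i$ has a fixed context. Put $f=f_{j_1}$ and $g=f_{j_r}$. Write $\beta_i^q$ for the Boolean cumulant of $a_{j_1},\dots,a_{j_r}$ with respect to $\varphi_i^q$. The chain contributes
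$$\begin{cases}\beta_i^\ell&\text{if its context is empty},\\ \langle u_f^p,u_g^p\rangle\,\beta_i^L&\text{if the top of its context has index}>i,\\ \langle v_f^p,v_g^p\rangle\,\beta_i^R&\text{if the top of its context has index}<i.\end{cases}\tag{5.2}$$
The chain containing $n$ has empty context. This settles the case $\ell=0$.

Let $\ell\ne0$, and consider the model defining $\Phi^\ell$. By coherence, the vectors of $S$ have the same Gram matrix and labels at $\ell$ as at $p$. So at $\ell$ one of the following holds:

- $S$ lies in a (C) cluster;
- $S$ lies in one side of an (Fr) cluster;
- $S$ lies in a (T) cluster, and all its $u_f$ vanish or all its $v_f$ vanish.

In the first two cases, that model gives the same stack process, with the weights (5.2).

In the third case, suppose the $u_f$ vanish; the other possibility is symmetric. Arrange the letters of a tree as a stack, with the largest index on top. A step whose index is at least the top index acts as described above. A step of smaller index has weight zero, as (5.2) requires. So the two expansions agree in every case. ∎

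### 5.4 Associativity

**Proposition 7.** *Partition $I$ into intervals $J$. Applying the construction within each $J$, and then to the resulting tuples, gives the same tuple as applying it directly to $I$.*

*Proof.* Fix $p$, and let $(K_J,\Pi_J)$ be the model for $J$. By Lemmas 5 and 6, the outer construction may use $K_J$ as input space, with representations $\Pi_J$ and $\Pi_J^{S,\ell}$. Call the resulting model $(K',\Pi')$. Its letters of index $J$ are the nonempty reduced trees over $J$.

*Substitution.* Replacing each such letter by the tree it represents defines a homomorphism $\mu$ for all the operations $*_c$. Under $\mu$, a compound $c$-factor remains a compound $c$-factor. A letter factor is replaced by its own list of $c$-factors.

Newly neighbouring letters therefore come from different intervals. So $\mu$ takes reduced trees to reduced trees. It extends to a linear map $\mu:K'\to K$ that fixes $\Omega$ and preserves $\Omega$-coefficients.

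*Comparison of the actions.* Let $a\in A_i^f$, with $i\in J$. For Boolean $f$, the definitions give $\mu\Pi'(a)=\Pi(a)\mu$.

Let $f$ be non-Boolean. Applying (5.1) twice shows that $K'$ is the direct sum of the subspaces
$$(V_i\cdot_ft'')\cdot_ft'.$$
Here $t'$ is a $(J,f)$-context of the outer model, and $t''$ is an $(i,f)$-context over $J$.

The exposed letters of $\mu(t')$ have indices outside $J$. Hence $t=t''\cdot_f\mu(t')$ is an $(i,f)$-context, and $\mu$ identifies the displayed subspace with $V_i\cdot_ft$.

On this subspace $\Pi'(a)$ acts as $\tilde\rho(a)_{\tilde\theta}$, where
$$\tilde\theta=\begin{cases}\theta_f(J,t')&\text{if }t''=\Omega,\\ \theta_f(i,t'')\,|\theta_f(J,t')|&\text{if }t''\ne\Omega.\end{cases}$$
The second line holds because the outer $U_\theta$ is scalar on $V_i\cdot_ft''$. The representation $\tilde\rho$ is selected by $(J,t')$ in the first case and by $(i,t'')$ in the second.

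We compare $(\tilde\rho,\tilde\theta)$ with the pair $(\rho,\theta)$ selected by $(i,t)$.

For a (T) face with $\gamma_f=\delta_f$, the pairs plainly agree. If $\gamma_f=0$, there is only one cluster, so all letters of $t'$ are exposed and none has index $J$. Then $i$ exceeds all indices in $t$ exactly when $i$ exceeds all indices in $t''$ and $J$ exceeds all indices in $t'$. So the pairs agree again. The case $\delta_f=0$ is symmetric.

For an (Fr) or (C) face, the pairs agree if $t=\Omega$. They also agree if $t''\ne\Omega$, since $t$ and $t''$ then have the same exposed factor.

It remains to treat $t''=\Omega$ and $t'\ne\Omega$. Let $s'$ and $s$ be the exposed factors of $t'$ and $t$.

- If $s'$ is compound, so is $s$, and the pairs agree. In this case $s$ involves at least two intervals, because a reduced compound tree contains letters of two different indices.
- If $s'$ is a letter of index $J'\ne J$ and $s$ is a letter, the pairs agree because $J$ and $J'$ are intervals.
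- If $s'$ is a letter of index $J'\ne J$ and $s$ is compound, there are at least two clusters. By balance, $L=R$ for type (C), so $\tilde\rho=\rho$. The phases agree if $J'>J$. If $J'<J$, then $\tilde\theta=(\delta_f/\gamma_f)\,\theta$.

Thus there is just one possible discrepancy, a factor $\delta_f/\gamma_f$. It occurs precisely when the exposed factor of $t$ is compound and has all its letters in one interval $J'<J$.

*Removing the discrepancy.* If there is at most one cluster, put $G=1$. Otherwise balance says that $\delta_f/\gamma_f$ depends only on the cluster $c$ and the side of $f$. Call it $\kappa_{c,\mathrm{left}}$ or $\kappa_{c,\mathrm{right}}$, taking the value $1$ for a side with no faces.

For a reduced tree $t$, consider all pairs of adjacent children of (Fr) or (C) nodes with the following property: one child is a letter $x$, and the other is a compound tree $s$ whose letters all lie in one interval preceding the interval of $x$. At a node marked $c$, such a pair contributes $\kappa_{c,\mathrm{left}}$ if $x$ is to the left of $s$, and $\kappa_{c,\mathrm{right}}$ otherwise. Let $G(t)$ be the product of these contributions.

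Let $x\in\Lambda_i$. For an (Fr) or (C) face, passing from $t\ne\Omega$ to $x\cdot_ft$ creates exactly one new adjacent pair, consisting of $x$ and the exposed factor of $t$. All other pairs are unchanged. For a (T) face, or for $t=\Omega$, no relevant pair changes. So $G(x\cdot_ft)/G(t)$ is exactly the discrepancy.

Regard $G$ as a diagonal operator on $K$. It is the identity on each $V_i$, so it commutes with the action of Boolean faces. We have shown that
$$\mu\,\Pi'(a)=G\,\Pi(a)\,G^{-1}\mu$$
for every generator $a$, and hence for all $a$. Both $\mu$ and $G$ fix $\Omega$ and preserve $\Omega$-coefficients. The two vacuum functionals therefore coincide. ∎

Taking $I=\{1,2,3\}$ shows that the binary construction is associative. It is therefore a universal product.

### 5.5 Positivity and the invariants

Suppose the $\varphi_i^q$ are states. Each element of the free product involves finitely many generators. By universality, we may therefore assume that the $A_i$ are finitely generated.

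Use GNS representations in Section 5.1, glued along $\Omega$ with orthogonal complements. Their pre-Hilbert spaces have at most countable dimension, so the bases $\{\Omega\}\cup\Lambda_i$ can be chosen orthonormal.

Declare the reduced trees orthonormal. Then (5.1) is an orthogonal sum of isometric copies of $V_i$, and each map $T\mapsto T_\theta$ is a $*$-homomorphism. Hence $\Pi$ is a $*$-representation, and $\Phi^p$ is a state.

Finally, apply this model to the test algebras that define the invariants. The GNS space of $\omega^q$, or of its restriction to a nonempty set of faces, has an orthonormal basis $\Omega,\xi$ with $b_r\Omega=\mathbf 1_{r=q}\,\xi$. The GNS space of the zero functional is $\mathbb C\Omega$. The rules of Section 5.3 give
$$u_f^p=\gamma_f\;\xi_1\cdot_f\xi_2,\qquad v_f^p=\delta_f\;\xi_2\cdot_f\xi_1,$$
with the prescribed labels. Here each $\xi_i$ lies in the summand of $V_i$ belonging to the representation that creates it. The vector is zero for a Boolean face or for the label $0$.

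These two trees coincide in a (T) cluster and are distinct otherwise. They are exchanged between left and right faces, and different clusters give different trees. We therefore recover the given configuration.

This proves surjectivity. Together with Proposition 4 and Section 4, it proves the Theorem. ∎

## 6. Consequences

By the Theorem, a positive product is symmetric exactly when its configurations are invariant under exchanging $u$ and $v$.

For one state and at most one cluster, the model of Section 5 is the tensor or free lift model of [GHU]. Configurations with at least two clusters give exactly the remaining products.

**Corollary 8 (two faces).** *The positive two-faced universal products, symmetric or not, are those of [GHU] and exactly four others. These four are the exceptional products of [GV]. In particular, all the exceptional products are positive.*

*Proof.* With two faces and two clusters, each cluster is a single face. By balance, that face is either tensor, with $u_f=v_f$, or free, with $u_f\perp v_f$. This gives four configurations.

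The resulting products are symmetric and positive, so they occur in the candidate list of [GV]. Their invariants differ from those of the products in [GHU]. They are therefore the four exceptional candidates. ∎

The Schoenberg correspondence [G], which assumes positivity, thus applies to the exceptional products as well.

Two further statements for one state follow directly from balance.

- For any number of faces, no positive product has both a monotone face and a free face.
- With three faces there are continuous families of non-symmetric products outside [GHU]. Take one (Fr) cluster with a left and a right face whose ratios $\delta_f/\gamma_f$ differ, and put a tensor or free third face in a separate cluster.

**Corollary 9 (several states).** *Let $|F|=1$. The positive universal products are exactly the following. Each component $(\varphi_1\odot\varphi_2)^p$ is one of:*

1. *the tensor product of $\varphi_1^p$ and $\varphi_2^p$;*
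2. *the first component of the conditionally free product of $(\varphi_1^p,\varphi_1^{L(p)})$ and $(\varphi_2^p,\varphi_2^{R(p)})$, formed on the unitizations, where $L(p),R(p)\in D\cup\{0\}$ and $\varphi_i^0=0$.*

*The only constraint is that every $q\in\{L(p),R(p)\}\setminus\{0\}$ is itself of the second kind, with $(L(q),R(q))=(L(p),R(p))$.*

*Proof.* With one face, an admissible configuration has either $u=v\ne0$ or $u\perp v$. The first case gives the tensor product.

In the second case, the configuration is specified by the labels $L(p),R(p)$, with $0$ for a zero vector. Coherence is exactly the stated constraint. The moments are given by (5.2) with $\ell=p$ and $I=\{1,2\}$.

This is the expansion of the standard model of the conditionally free product. In that model, $A_i$ acts on the free product space through a representation of $\varphi_i^p$ on $V_i$. On the remaining summands it acts through a representation of $\varphi_1^{L(p)}$ for $i=1$, and of $\varphi_2^{R(p)}$ for $i=2$. ∎

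In the second case, the components $(p,R(p),L(p))$ multiply by exactly the rule that defines the $\alpha$-free product [H]. Thus, apart from the tensor product, Hasebe's three-state product already contains every single-faced positive universal independence, however many states are allowed.
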